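# Coherence Steering Created by Acceleration: Sharp Limits for Two and for Many Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the equilibrium state of co-accelerating atoms in a massless scalar field is coherence steerable. It has been claimed that for two atoms this never happens, and hence that gravity prohibits coherence steering. We compute the two-atom steering value exactly, optimized over all measurements, and find that the claim fails on an explicit set of initial conditions. Two initially separable atoms never reach a coherence steerable equilibrium, but three can. For $N$ atoms with gap $\omega$ and acceleration $a$, the effect can become maximal. The algebraic maximum is asymptotically attainable from initial states separable between Alice and Bob if and only if $a=o(N\omega)$, and from independently prepared atoms if and only if $a=o(\sqrt N\omega)$. We also find, up to an additive constant, the largest distillable entanglement that can be created.

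## I. Introduction

A uniformly accelerated atom responds to the Minkowski vacuum as to a bath at temperature $a/2\pi$ [1]. Atoms on a common trajectory share this bath and thermalize only partially. Benatti and Floreanini showed that the equilibrium of two such atoms remembers one parameter $\tau$ of the initial state, and can be entangled even when the initial state is not [2].

Coherence steering, also called the nonlocal advantage of quantum coherence, is stronger than entanglement. The $l_1$ coherences of a qubit in three mutually unbiased bases sum to at most $\sqrt6$, whereas measurements on an entangled partner can raise the average sum up to $3$ [3]. Variants of this test, bounds on it and numerical optimizations appear in [4–6]. Mondal and Mukhopadhyay applied it, with fixed Pauli measurements, to the two-atom equilibrium [7]. They reported no violation for any acceleration or initial state, and concluded that gravity prohibits coherence steering. Later studies of this state concern other quantities, such as the maximal steered coherence [8].

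Collective dynamics of more than two accelerated atoms is studied in [9], and entanglement between spin domains in a common reservoir in [10]. Stationary entanglement enforced by strong symmetries has been computed mainly in the singlet sector [11], where no initial state is a product of single-atom states. Stationary Bell nonlocality has been obtained in a machine with two baths and collective noise [12]. To our knowledge, earlier work does not determine how much steering a single thermal bath can create from separable states, or up to what temperature.

In this paper we answer these questions for the model of [2,7] and its $N$-atom extension. For two atoms we obtain the exact steerable region, which corrects [7]. We show that three is the smallest number of atoms for which a separable state can relax to a coherence steerable one. Our main result, Theorem IV.3, says that with many atoms a nearly perfect Bell pair can be extracted from the equilibrium, without communication or postselection. It also gives the exact scale of acceleration up to which this is possible.

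Section II describes the equilibrium state. Section III solves the optimization over measurements. Section IV contains the steerability theorems, and Section V concludes.

## II. Accelerated Atoms in a Common Scalar Field

Consider $N$ two-level atoms with ground state $|0\rangle$, excited state $|1\rangle$ and gap $\omega$. They are weakly coupled to the field and have vanishing separation. Put
$$\beta=\frac{2\pi\omega}{a},\qquad q=e^{-\beta},\qquad R=\frac{1-q}{1+q}=\tanh\frac{\pi\omega}{a},$$
with $0<a<\infty$. The field couples only to the total pseudospin $\mathbf J=\frac12\sum_i\boldsymbol\sigma^{(i)}$, so the master equation of [2] takes the form
$$\dot\rho=\mathcal L\rho=\Gamma\,\mathcal D[J_-]\rho+q\Gamma\,\mathcal D[J_+]\rho+\Gamma_0\,\mathcal D[J_z]\rho. \tag{1}$$
Here $\Gamma>0$, $\Gamma_0\ge0$ and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. As in [7], the Hamiltonian term is omitted.

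Write $\mathbf J^2=J(J+1)$ and decompose the Hilbert space as $\bigoplus_JV_J\otimes K_J$, where $V_J$ carries spin $J$ and $K_J$ is the multiplicity space. Let $\Pi_J$ be the corresponding projectors. The equilibrium reached from $\rho$ is
$$\mathcal E\rho=\bigoplus_J\gamma_J\otimes\mathrm{tr}_{V_J}(\Pi_J\rho\,\Pi_J),\qquad \gamma_J=\frac{q^{J_z}}{\mathrm{tr}_{V_J}\,q^{J_z}}. \tag{2}$$

This follows by a standard argument (cf. [13]). The operator $q^{J_z}$ is stationary. In the inner product $\langle X,Y\rangle=\mathrm{tr}(q^{J_z}X^\dagger Y)$ we therefore have
$$\mathrm{Re}\langle X,\mathcal L^*X\rangle=-\tfrac12\sum_k\Gamma_k\|[L_k,X]\|^2,$$
where the sum runs over the jump operators and rates in (1). Hence $e^{t\mathcal L^*}$ converges to the orthogonal projection onto the commutant of $\mathbf J$, and this projection is $\mathcal E^*$.

We use three consequences of (2).

- The expectation of any operator commuting with all collective rotations $U_g$ is conserved.
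- Replacing $\gamma_J$ by $\mathbb I/(2J+1)$ gives the twirl $\mathcal T\rho=\int U_g\rho\,U_g^\dagger\,dg$, where $dg$ is normalized Haar measure. The twirl preserves separability across a cut, and also full separability.
- In the state $\gamma_J$ we have $\langle J_+J_-\rangle=q\langle J_-J_+\rangle$. Together with $[J_+,J_-]=2J_z$, this gives

$$\langle J_x^2\rangle_{\mathcal E\rho}=-\frac{\langle J_z\rangle_{\mathcal E\rho}}{2R}\le\frac{\langle J\rangle_\rho}{2R}. \tag{3}$$

For $N=2$ the conserved parameter is $\tau=\sum_i\langle\sigma_i\otimes\sigma_i\rangle\in[-3,1]$, and the singlet weight is $(1-\tau)/4$. The equilibrium has Bloch vectors $(0,0,b)$ and correlation matrix $\mathrm{diag}(t,t,t_3)$, where
$$b=-R\eta,\qquad t=\eta-1,\qquad t_3=(1+R^2)\eta-1,\qquad \eta=\frac{\tau+3}{3+R^2}. \tag{4}$$

## III. Study of Optimal Steering Induced Coherence

Let Bob hold a qubit and Alice any finite-dimensional system. The $l_1$ coherence of a qubit with Bloch vector $\mathbf r$, in the eigenbasis of $\mathbf n\cdot\boldsymbol\sigma$, is $|\mathbf n\times\mathbf r|$.

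**Definition.** Let $\bar C_{\mathbf n}(\rho)$ be the average coherence of Bob's conditional states in this basis, maximized over all POVMs of Alice. The *steering value* is
$$\mathcal C(\rho)=\max\sum_{j=1}^3\bar C_{\mathbf n_j}(\rho),$$
where the maximum is over orthonormal triples $\mathbf n_1,\mathbf n_2,\mathbf n_3$. The state is *coherence steerable* if $\mathcal C(\rho)>\sqrt6$.

This is the test of [7], averaged over outcomes as in [3,4] and optimized over all settings. Coherence is convex and $\sum_j|\mathbf n_j\times\mathbf r|\le\sqrt6$. A local hidden state model for Alice's three measurements therefore excludes a violation.

**Definition.** If Bob holds several atoms, he first maps them to a qubit by a trace-preserving channel $\Lambda$, fixed before Alice measures. We set $\mathcal C^*(\rho)=\sup_\Lambda\mathcal C((\mathrm{id}\otimes\Lambda)\rho)$.

Since $|\mathbf n\times\mathbf r|$ is the maximum of $\mathbf u\cdot\mathbf r$ over unit vectors $\mathbf u\perp\mathbf n$, we can write
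$$\mathcal C^*(\rho)=\sup_H\mathrm{tr}(\rho H),\qquad H=\sum_{j,r}M_{r|j}\otimes\Lambda^*(\mathbf u_{r|j}\cdot\boldsymbol\sigma),\qquad\|H\|\le3, \tag{5}$$
where $\{M_{r|j}\}_r$ are Alice's POVMs. Thus $\mathcal C^*$ is convex, at most $3$, and $3$-Lipschitz in the trace norm. On separable states it is at most $\sqrt6$. The same holds for $\mathcal C$.

The first part of the next theorem extends a two-qubit identity of Hu and Fan [14].

**Theorem III.1.** *Let $\mathbf e_1,\mathbf e_2,\mathbf n$ be orthonormal and $X=\mathrm{tr}_B[\rho\,(\mathbb I\otimes(\mathbf e_1+i\mathbf e_2)\cdot\boldsymbol\sigma)]$. Then $\bar C_{\mathbf n}(\rho)=\|X\|_1$, and a projective measurement attains this value. For two qubits with Bob's Bloch vector $(0,0,b)$ and correlation matrix $\mathrm{diag}(t,t,t_3)$,*
$$\mathcal C(\rho)^2=9t^2+6\max\{b^2,\ t_3^2-t^2\}. \tag{6}$$

*Proof.* A POVM $\{M_r\}$ gives the average coherence $\sum_r|\mathrm{tr}\,M_rX|=\mathrm{tr}\,WX$, where $W=\sum_re^{i\phi_r}M_r$ for suitable phases. By Naimark's theorem $\|W\|\le1$, so the average is at most $\|X\|_1$. Equality holds for the spectral projectors of a unitary $W$ with $\mathrm{tr}\,WX=\|X\|_1$.

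For the second part, axial symmetry lets us take $\mathbf n=(\sin\alpha,0,\cos\alpha)$ and $\mathbf e_1+i\mathbf e_2=(-\cos\alpha,i,\sin\alpha)$. Then
$$2X=b\sin\alpha\;\mathbb I-t\cos\alpha\,\sigma_x+it\,\sigma_y+t_3\sin\alpha\,\sigma_z.$$
Put $P=t^2+b^2\sin^2\alpha$ and $Q=t^2\cos^2\alpha+t_3^2\sin^2\alpha$. We find $\mathrm{tr}\,X^\dagger X=(P+Q)/2$ and $\det X=(P-Q)/4$. Therefore
$$\|X\|_1^2=\mathrm{tr}\,X^\dagger X+2|\det X|=\max\{P,Q\}=t^2+\sin^2\alpha\,\max\{b^2,t_3^2-t^2\}.$$
Every orthonormal triple has $\sum_j\sin^2\alpha_j=2$, so the Cauchy–Schwarz inequality gives (6) as an upper bound. It is attained when the three axes make equal angles with the $z$ axis. ∎

## IV. Investigation of Coherence Steerability at Equilibrium

**Theorem IV.1.** *The two-atom equilibrium has*
$$\mathcal C=\frac{\sqrt{9(\tau-R^2)^2+6R^2(\tau+3)^2}}{3+R^2}. \tag{7}$$
*It is coherence steerable if and only if*
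$$\tau<\tau_c(R)=-3+\frac{3+R^2}{3+\sqrt{6-2R^2}}. \tag{8}$$

*Proof.* By (4), $t_3^2-t^2-b^2=R^2\eta\,[(1+R^2)\eta-2]$. This is nonpositive because $0\le\eta\le4/(3+R^2)$. Hence (6) gives (7), and
$$\tfrac13(\mathcal C^2-6)=(3+2R^2)\eta^2-6\eta+1.$$
This convex quadratic is positive at $\eta=0$. At the largest allowed $\eta$ it equals $-(1-R^2)(15+R^2)/(3+R^2)^2<0$. On the allowed interval it is therefore positive exactly below its smaller root, $1/(3+\sqrt{6-2R^2})$. ∎

As $R$ goes from $0$ to $1$, $\tau_c$ increases from $-\sqrt6$ to $-11/5$. There are three regimes.

- For $\tau\le-\sqrt6$, the equilibrium is coherence steerable at every acceleration.
- For $-\sqrt6<\tau<-11/5$, it is coherence steerable exactly below one critical acceleration.
- For $\tau\ge-11/5$, it is never coherence steerable.

The disagreement with [7] is not due only to our optimization. The function $f(\tau,R)$ used there omits the absolute values in the coherences. On the singlet, which is stationary, it equals $-3$, while the sum of coherences is $3$.

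### Effect of One or Two Additional Atoms

**Theorem IV.2.** *Let Bob hold one atom and Alice the others.*

*(a) For $N=2$, every separable $\rho$ has $\mathcal C^*(\mathcal E\rho)\le\sqrt6$ at every acceleration.*

*(b) For all sufficiently small $a$, the three-atom state $\frac1{\sqrt{10}}(3|10\rangle-|01\rangle)_A\otimes|0\rangle_B$ and the four-atom state $|100\rangle_A\otimes|0\rangle_B$ relax to coherence steerable equilibria.*

*Proof.* (a) Separable states have $\tau\ge-1$. Write $[\phi]=|\phi\rangle\langle\phi|$ and $\psi^\pm=(|01\rangle\pm|10\rangle)/\sqrt2$. At $\tau=-1$ the equilibrium is proportional to
$$([\psi^-]+[00])+q\,([01]+[10])+q^2([\psi^-]+[11]).$$
The first bracket is proportional to each marginal $A_iB$ of the vector $|0001\rangle-|1000\rangle-|0100\rangle-|0010\rangle$ on $A_1A_2A_3B$. The third bracket is its spin flip, and the second is separable. At $\tau=1$ the equilibrium is proportional to $q^{J_z/2}\,\mathcal T([00])\,q^{J_z/2}$, which is separable.

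By convexity, every equilibrium with $\tau\ge-1$ extends to three copies of Alice's atom. Performing one POVM on each copy gives a local hidden state model, as in [15]. The model survives any channel applied by Bob.

(b) Both states have the form $\sum_ic_i|1_i\rangle$, where $|1_i\rangle$ has only atom $i$ excited, and Bob's coefficient is zero. Let $\bar c=N^{-1}\sum_ic_i$ and $v=\bar c^{\,2}$. The vector $\phi=\sum_i(c_i-\bar c)|1_i\rangle$ is annihilated by $J_-$. The remaining component has spin $N/2$ and weight $Nv$. As $q\to0$, the equilibrium therefore tends to $[\phi]+Nv\,[0\cdots0]$.

Alice's support in this state is two-dimensional. Equation (6) applies with $b=2v-1$ and $t^2=4v[1-(N+1)v]$, and gives
$$\mathcal C^2\ge6+12v\,[1-(3N+1)v].$$
The two states have $v=2/45$ and $v=1/16$, so the right side is $6+8/27$ and $6+9/64$, respectively. The claim follows by continuity in $q$. ∎

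### Effect of Many Atoms

From now on $N$ is a multiple of $8$, and each party holds $N/2$ atoms. Let $\mathcal C_{\rm sep}$ be the supremum of $\mathcal C^*(\mathcal E\rho)$ over initial states separable between Alice and Bob. Let $\mathcal C_{\rm prod}$ be the supremum over fully separable initial states, that is, mixtures of products of single-atom states.

**Theorem IV.3.** *At every acceleration,*
$$3-60\,(NR)^{-1/3}\le\mathcal C_{\rm sep}\le3-(3-\sqrt6)\,e^{-N\beta}, \tag{9}$$
$$3-60\,(\sqrt NR)^{-1/3}\le\mathcal C_{\rm prod}\le\min\Big\{\sqrt6+12\sqrt NR,\ \ 3-\tfrac1{300}e^{-96\sqrt N\beta}\Big\}. \tag{10}$$
*Consequently, as $N\to\infty$ with $a$ allowed to depend on $N$,*
$$\mathcal C_{\rm sep}\to3\iff a=o(N\omega),\qquad\mathcal C_{\rm prod}\to3\iff a=o(\sqrt N\omega).$$
*The excess over $\sqrt6$ tends to zero when $a/(N\omega)\to\infty$ and when $a/(\sqrt N\omega)\to\infty$, respectively.*

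For the lower bounds, each party prepares its atoms so that they encode an orientation in pseudospin space. The bath conserves the relative orientation, while by (3) it makes $J_x$ small. The parties thus become correlated in two conjugate variables at once.

A *frame measurement* is a POVM $\{U_gMU_g^\dagger\,dg\}$, with $g\in SO(3)$, on a rotation-invariant subspace that supports the party's state. Let $\vartheta(g)\in[0,\pi]$ be the rotation angle of $g$. The following lemma combines a modular qubit, in the spirit of [16], with random hyperplane rounding [17].

**Lemma.** *Suppose that frame measurements by Alice and Bob on $\rho$ have outcomes $g,g'$ with $\langle\vartheta(g^{-1}g')\rangle\le\theta$, and that $\langle J\rangle_\rho\le2Rs^2$, where $\theta,s>0$. Then local channels map $\mathcal E\rho$ to two qubits whose fidelity $F$ with $(|00\rangle+|11\rangle)/\sqrt2$ satisfies*
$$1-F\le\frac\theta\pi+\frac32(s\theta)^{2/3}. \tag{11}$$

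*Proof.* The projectors onto the two invariant subspaces commute with collective rotations, and so does the POVM for $g^{-1}g'$. Hence $\mathcal E\rho$ is supported on the same subspaces and obeys the same bound $\theta$. By (3), it also has $\langle J_x^2\rangle\le s^2$.

Each party applies the isometry sending a vector $\phi$ to the vector-valued function $g\mapsto M^{1/2}U_g^\dagger\phi$. A purification of $\mathcal E\rho$ becomes a function $\Psi(g,g')$, and $\|\Psi(g,g')\|^2$ is the density of the outcomes. Rotations become left translations.

Fix an integer $k\ge1$, and let $h$ be the rotation by $\pi/k$ about the $x$ axis. Then
$$\iint\|\Psi(g,g')-\Psi(hg,hg')\|^2\,dg\,dg'=\big\langle|\mathbb I-e^{i\pi J_x/k}|^2\big\rangle\le\frac{\pi^2s^2}{k^2}. \tag{12}$$

Let $D$ be the spin-$k$ representation and $w$ a unit vector of weight $k$ along $x$, so that $D(h)w=-w$. For a standard complex Gaussian vector $\xi$, define
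$$\zeta(g)=\mathrm{sgn}\,\mathrm{Re}\langle w|D(g)|\xi\rangle.$$
Then $\zeta(hg)=-\zeta(g)$, and almost surely $\zeta\ne0$ almost everywhere.

Two centered, jointly Gaussian variables with correlation $c$ have opposite signs with probability $\pi^{-1}\arccos c$. For $\zeta(g)$ and $\zeta(g')$ the correlation is $c=\mathrm{Re}\langle w|D(gg'^{-1})|w\rangle$. The eigenvalues of $D(gg'^{-1})$ are $e^{im\vartheta}$, with $|m|\le k$ and $\vartheta=\vartheta(g^{-1}g')$, so $\arccos c\le k\vartheta$. Averaging over the outcomes, we can fix one $\xi$ for which
$$\Pr[\zeta(g)\ne\zeta(g')]\le k\theta/\pi. \tag{13}$$

Let $\Omega=\{\zeta=1\}$. Up to a null set, $h\Omega$ is its complement. Each party applies the unitary that sends a function $f$ on $SO(3)$ to the function $|0\rangle f(g)+|1\rangle f(hg)$ on $\Omega$, and keeps only the qubit. By the parallelogram law, (12) and (13),
$$\begin{aligned}
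F&=\tfrac12\iint_{\Omega\times\Omega}\|\Psi(g,g')+\Psi(hg,hg')\|^2\\
&=\Pr[\zeta(g)=\zeta(g')]-\tfrac12\iint_{\Omega\times\Omega}\|\Psi(g,g')-\Psi(hg,hg')\|^2\\
&\ge1-\frac{k\theta}\pi-\frac{\pi^2s^2}{2k^2}.
\end{aligned}$$
The choice $k=\lceil\pi(s^2/\theta)^{1/3}\rceil$ gives (11). ∎

*Proof of Theorem IV.3.* On the extracted qubits, let Alice measure $\sigma_x,\sigma_y,\sigma_z$ for Bob's bases $y,z,x$, respectively. This gives
$$\mathcal C^*\ge\sum_i|\langle\sigma_i\otimes\sigma_i\rangle|\ge4F-1.$$
For the lower bounds it thus suffices to prove $1-F\le15\lambda^{-1/3}$, with $\lambda=NR$ or $\lambda=\sqrt NR$. We may assume $\lambda\ge15^3$, since the inequality is otherwise trivial.

*Step 1: lower bound in (9).* We use the Heisenberg-limited reference frames of [18]. Put $n=N/4$. Among a party's $2n$ atoms, spin $j\le n-1$ has multiplicity
$$\frac{2j+1}{n+j+1}\binom{2n}{n-j}\ge2j+1.$$
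By the Peter–Weyl theorem, the party's Hilbert space contains a copy of the subspace of $L^2(SO(3))$ with spins $j\le n-1$. On this subspace, measuring the argument $g$ is a rank-one frame measurement.

Each party prepares $f=\sum_{j=0}^{n-1}c_j\chi_j$, where $\chi_j$ is the spin-$j$ character and $c_j\propto\sin\frac{(2j+1)\pi}{2n+1}$. This formula gives $c_{-1}=-c_0$ and $c_n=0$. We have $4\sin^2(\vartheta/2)=3-\chi_1$, and $\chi_1\chi_j=\chi_{j-1}+\chi_j+\chi_{j+1}$ for $j\ge1$. Hence
$$\langle4\sin^2(\vartheta/2)\rangle=\sum_{j=0}^{n-1}c_j(2c_j-c_{j-1}-c_{j+1})=4\sin^2\frac\pi{2n+1}.$$
Since $\vartheta\le\pi\sin(\vartheta/2)$, each party has $\langle\vartheta\rangle\le2\pi^2/N$. By the triangle inequality we may take $\theta=4\pi^2/N$. As $J\le N/2$, we may take $s^2=N/(4R)$. The Lemma gives
$$1-F\le\frac{4\pi}N+11(NR)^{-1/3}\le15(NR)^{-1/3}.$$

*Step 2: lower bound in (10).* Each party prepares four groups of $n=N/8$ atoms, polarized along $+\hat x$, $-\hat x$, $+\hat y$ and $-\hat y$. Then $\langle\mathbf J\rangle=0$ and $\langle\mathbf J^2\rangle=N/2$. So $\langle J\rangle\le\sqrt{N/2}$, and we may take $s^2=\sqrt{N/8}/R$.

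To define the frame measurement, apply the spin coherent POVM $(n+1)|\mathbf u\rangle\langle\mathbf u|^{\otimes n}d\mathbf u$ to the $+\hat x$ group and to the $+\hat y$ group. Call the outcomes $\mathbf u$ and $\mathbf v$. Output the rotation $g$ that minimizes $|g\hat x-\mathbf u|^2+|g\hat y-\mathbf v|^2$. The minimizer is almost surely unique and the procedure is covariant, so this is a frame measurement.

The variable $c=1-|\mathbf u-\hat x|^2/4$ has density $(n+1)c^n$ on $[0,1]$. Hence $\langle|\mathbf u-\hat x|^2\rangle=4/(n+2)$, and likewise for $\mathbf v$. Minimality and the triangle inequality in $\mathbb R^6$ give
$$4\sin^2\frac{\vartheta(g)}2\le|g\hat x-\hat x|^2+|g\hat y-\hat y|^2\le4\big(|\mathbf u-\hat x|^2+|\mathbf v-\hat y|^2\big).$$
Thus $\langle\sin^2(\vartheta/2)\rangle\le64/N$, and we may take $\theta=16\pi/\sqrt N$. The Lemma gives
$$1-F\le\frac{16}{\sqrt N}+14.5\,(\sqrt NR)^{-1/3}\le15(\sqrt NR)^{-1/3}.$$

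*Step 3: upper bound in (9).* We have $\gamma_J\ge q^{2J}\,\mathbb I/(2J+1)$ and $2J\le N$. Therefore $\mathcal E\rho\ge q^N\mathcal T\rho$. The equilibrium is thus a mixture containing a separable state with weight $q^N$, and the convexity of $\mathcal C^*$ gives the bound.

*Step 4: first upper bound in (10).* We use a one-atom-at-a-time estimate of Efron–Stein type [19]. We may assume $R\le1/2$, since the bound otherwise exceeds $3$. Define
$$z(J)=\frac{\sinh[(2J+1)\beta/2]}{(2J+1)\sinh(\beta/2)},\qquad G=q^{J_z/2}z(J)^{-1/2}.$$
Then $\mathcal E\rho=G\,(\mathcal T\rho)\,G$. With $u=(2J+1)\beta/2$, we have $(\ln z)'=\beta(\coth u-1/u)\in[0,\beta]$.

Let $G_i$ be the operator $G$ for the $N-1$ atoms other than atom $i$, and let $J'$ be their total spin. The operator $J'$ commutes with $J$ and $J_z$, and $|J-J'|=1/2$. Hence
$$G_iG^{-1}=e^{\beta\sigma_z^{(i)}/4}\,[z(J)/z(J')]^{1/2}.$$
Each factor is positive with spectrum in $[e^{-\beta/4},e^{\beta/4}]$. It follows that
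$$\|G_iG^{-1}-\mathbb I\|\le e^{\beta/2}-1=\sqrt{\tfrac{1+R}{1-R}}-1\le2R.$$

Let $\psi=\bigotimes_i\psi_i$ be a pure product state, and let $P_i$ project atom $i$ onto $\psi_i$. Since $(\mathbb I-P_i)G_i\psi=0$,
$$\|(\mathbb I-P_i)G\psi\|=\|(\mathbb I-P_i)(\mathbb I-G_iG^{-1})G\psi\|\le2R\,\|G\psi\|.$$
Now $\mathbb I-[\psi]\le\sum_i(\mathbb I-P_i)$. The normalized vector $G\psi$ therefore has squared overlap at least $1-4NR^2$ with $\psi$, and the two states differ by at most $4\sqrt NR$ in trace norm.

For fully separable $\rho$, write $\mathcal T\rho=\int[\psi]\,d\mu(\psi)$ with product vectors $\psi$. Then $\mathcal E\rho=\int[G\psi]\,d\mu$ is within $4\sqrt NR$ of the fully separable state $\int\|G\psi\|^2[\psi]\,d\mu$. The Lipschitz property of $\mathcal C^*$ gives the bound.

*Step 5: second upper bound in (10).* Put $K=1+24\sqrt N\beta$, and let $\mathcal E'$ be the map (2) at $\beta'=\beta/K$. Since $\tanh(\beta'/2)\le\beta'/2$, Step 4 gives, for fully separable $\rho$ and every $H$ in (5),
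$$\mathrm{tr}[(3-H)\,\mathcal E'\rho]\ge3-\sqrt6-\tfrac14>0.3.$$
Label the levels of $V_J$ by $m=J_z+J\ge0$. In $\gamma'_J$, the levels with $\beta'm>4$ have total weight at most $e^{-4}$. Every other level has at most $e^{4K}$ times its weight in $\gamma_J$. Because $0\le3-H\le6$, we obtain
$$0.3\le e^{4K}\,\mathrm{tr}[(3-H)\,\mathcal E\rho]+6e^{-4}.$$
Thus $3-\mathrm{tr}(H\mathcal E\rho)\ge0.19\,e^{-4K}\ge e^{-96\sqrt N\beta}/300$.

The asymptotic statements follow from (9) and (10), because $R=\tanh(\beta/2)$ is comparable to $\min\{1,\beta\}$. ∎

The initial states in Steps 1 and 2 do not depend on the acceleration. Since the extracted qubits approach a Bell state, their CHSH value also tends to $2\sqrt2$.

### Amount of Entanglement Created

Let $E_{\max}$ be the supremum of the distillable entanglement of $\mathcal E\rho$ over initial states separable between Alice and Bob. Logarithms are to base two.

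**Theorem IV.4.** *At every acceleration,*
$$\log(NR)-15\le E_{\max}\le\log(1+2NR).$$

*Proof.* With $d=2J+1$, the largest eigenvalue of $d\gamma_J$ is
$$\frac{d(1-q)}{1-q^d}\le1+(d-1)(1-q)\le1+2NR.$$
The first inequality is equivalent to $q^{d-1}[1+(d-1)(1-q)]\le1$, which follows from $1+y\le e^y$. Hence $\mathcal E\rho\le(1+2NR)\,\mathcal T\rho$. Distillable entanglement is at most the relative entropy to any separable state [20], which proves the upper bound.

For the lower bound, take the initial state and frame measurements of Step 1, and let $\Psi_{ABE}$ purify the equilibrium. By the hashing inequality [21], the distillable entanglement is at least $S(A)-S(E)$. Bob's measurement has rank one, so the conditional states of $AE$ are pure. Therefore
$$S(A)-S(E)=I(g':A)-I(g':E).$$

Let $\mathsf h$ denote differential entropy with respect to $dg$. Data processing and the invariance of $dg$ give
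$$I(g':A)\ge I(g':g)\ge\mathsf h(g')-\mathsf h(g^{-1}g').$$
On the twirled state $\mathcal T\Psi$, Bob's outcome is uniform and independent of $E$. Applying data processing to the pair $\Psi,\mathcal T\Psi$ gives
$$I(g':E)-\mathsf h(g')\le S(\Psi\,\|\,\mathcal T\Psi)=S(\mathcal T\Psi),$$
which is the relative entropy of frameness of $\Psi$ [22]. Combining the two estimates,
$$S(A)-S(E)\ge-\mathsf h(g^{-1}g')-S(\mathcal T\Psi). \tag{14}$$

Let $p_J$ be the weight of sector $J$. The normalized vector $\Pi_J\Psi$ has marginal $\gamma_J$ on $V_J$, so its marginal on $K_JE$ has entropy $S(\gamma_J)$. Also $J\le N/2-2$ and $S(\gamma_J)\le\log\frac e{1-q}\le\log\frac eR$. Hence
$$S(\mathcal T\Psi)=\sum_Jp_J\Big[\log\frac{2J+1}{p_J}+S(\gamma_J)\Big]\le\log\frac{eN^2}{2R}.$$

Under $dg$, the rotation angle has density $\frac2\pi\sin^2(\vartheta/2)\le\vartheta^2/2\pi$. Gibbs' inequality and $\langle\vartheta(g^{-1}g')\rangle\le\theta=4\pi^2/N$ then give
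$$\mathsf h(g^{-1}g')\le\log\Big(e^3\int e^{-3\vartheta(g)/\theta}dg\Big)\le\log\frac{e^3\theta^3}{27\pi}\le\log\frac{\theta^3}4.$$
The right side of (14) is therefore at least $\log[NR/(8e\pi^6)]$. Since $8e\pi^6<2^{15}$, the lower bound follows. ∎

## V. Conclusion

Acceleration does not prohibit coherence steering at equilibrium. For two atoms, the prohibition proposed in [7] holds at all accelerations exactly when $\tau\ge-11/5$, a range that contains every separable initial state. With three atoms, the bath can create coherence steering between initially uncorrelated parties. With many atoms, it can create the largest violation that quantum theory allows, at any fixed acceleration.

What acceleration imposes is a cost in the number of atoms. Asymptotically maximal steering is possible precisely when $N\gg a/\omega$ if each party may entangle its own atoms beforehand, and when $N\gg(a/\omega)^2$ if all atoms are prepared independently.

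These results concern the weak-coupling, zero-separation equation (1), and apply to any thermal bath described by it. They do not cover finite separation. The constants are not optimized, and we do not know whether the exponent $1/3$ in Theorem IV.3 is optimal.
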